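\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Mcal{\mathcal{M}}
\def\Ocal{\mathcal{O}}
\def\Ucal{\mathcal{U}}
\def\Xcal{\mathcal{X}}
\def\Rbb{\mathbb{R}}
\def\Wbb{\mathbb{W}}
\DeclareMathOperator{\supp}{supp}

\title{Ultraviolet limits for general \\ non-fixed-point diffusions on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-fixed-point diffusion on a finitely ramified fractal is given by a backward orbit of the
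renormalization map. Hambly and Yang showed that, for certain one-parameter families of orbits, the
magnified diffusions converge to a self-similar diffusion on a shorted fractal. We treat arbitrary
orbits. Every orbit has a resistance scaling factor, exact up to a polynomial correction, and is close
to a self-similar shorted orbit at all but $O(\log n)$ of the first $n$ scales. When this factor is in
the regular range we obtain weak convergence of the diffusions, with no injectivity assumption, and
prove the conjecture of Hambly and Yang on the local spectral dimension. The semigroups converge in a
larger range, which includes the Vicsek set. With at most three boundary points, no scales need be
discarded and there is convergence up to a period. With four boundary points we construct a
diffusion which has no ultraviolet limit.
\end{abstract}

\section{Introduction}

A diffusion on a finitely ramified self-similar set $F$ can be built by placing a weighted copy of an
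electrical network $E_n$ in each cell of level $n$. The levels are compatible when
\begin{equation}\label{orbit}
\Lambda E_{n+1}=E_n,\qquad n\ge0,
\end{equation}
where $\Lambda$ is the renormalization map. An eigenform of $\Lambda$ gives the solution
$E_n=\rho^nE_0$ and a self-similar diffusion \cite{Kig01}. Hattori, Hattori and Watanabe \cite{HHW}
found other solutions on the Sierpinski gasket, the asymptotically one-dimensional diffusions, and
asked whether they have a scaling limit at small scales, an \emph{ultraviolet limit}. Their
construction was carried over to some nested fractals in \cite{HK}.

Hambly and Yang \cite{HY} answered this question. They consider a $\Lambda$-invariant family of
networks whose edges have conductance $1$ or $v$, and prove \cite[Theorem 5.7]{HY} that as
$v\to\infty$ the diffusions converge to a self-similar diffusion on the fractal obtained by shorting
the strong edges. Besides the existence of such a family, they assume that $v$ grows geometrically
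under backward iteration, that the family is asymptotically regular, and that the contractions remain
injective after shorting. They note that regularity excludes the Vicsek set. They also conjecture
\cite[Remark 5.8]{HY} that the local spectral dimension of the diffusion is always the spectral
dimension of its limit, as it is for the gasket by \cite{HJ}.

Gu, Lau and Qiu \cite{GLQ} later showed that on the gasket with equal weights \eqref{orbit} has no
further solutions, and found the exact order of the eigenvalue counting function. Convergence of
resistance spaces is known to give convergence of processes \cite{Cro}, with refinements to local
times \cite{Nod} and to rates \cite{Oi}, but these results take the convergence of the spaces as
their input. The forward iterates of $\Lambda$ are studied in \cite{Metz,Sab,Pei,LN}. We know of no
description of its backward orbits on a general fractal.

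Our aim is to give such a description, assuming only \eqref{orbit}. Let $F$ be a connected generalized
p.c.f.\ self-similar set with $q$ boundary points, resistance weights $(r_i)$ and measure weights
$(\theta_i)$; definitions are in Section~2. A solution $E=(E_n)$ of \eqref{orbit} is an \emph{orbit}.
It is \emph{non-degenerate} if its networks are connected and have finite conductances. Let $D_n$ be
the resistance diameter of $E_n$. Magnifying a cell of level $n$ produces the orbit
\[
E^{[n]}=(D_nE_{n+j})_{j\ge0}.
\]
Once infinite conductances are allowed the space of orbits is compact. We write $\Omega$ for the set
of limit points of $E^{[n]}$ as $n\to\infty$.

\begin{thm}\label{thm:orbit}
There are integers $p,A\ge1$, depending only on $q$, such that every non-degenerate orbit $E$ has a
scaling factor $\rho>0$ with the following properties.
\begin{enumerate}
\item $E_{n+p}\ge\rho^pE_n$ for all $n$, and there are $c,C>0$ such that
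\begin{equation}\label{scaling}
ck^{-A}\le\rho^k\frac{D_{n+k}}{D_n}\le C,\qquad n\ge0,\ k\ge1.
\end{equation}
\item The set $\Omega_*=\{H\in\Omega:H_{j+p}=\rho^pH_j\text{ for all }j\}$ of self-similar limits is
non-empty. If $\Ucal$ is a neighbourhood of $\Omega_*$, then any $L\ge2$ consecutive integers include
at most $C_\Ucal\log L$ values of $n$ with $E^{[n]}\notin\Ucal$.
\item If $\rho^nD_n$ does not tend to zero, then for each $j$ the sequence $E^{[np+j]}$ converges to an
element of $\Omega_*$. This is always the case when $q\le3$.
\end{enumerate}
\end{thm}

The consequences for the processes depend only on the size of $\rho$.

\begin{thm}\label{thm:process}
Let $E$ and $\rho$ be as above, and suppose that $E^{[n_k]}\to H$.
\begin{enumerate}
\item If $\rho>\max_ir_i$, then $H$ determines a diffusion $X^H$ on a compact quotient $F_H$ of $F$, and
the magnified diffusions $X^{E^{[n_k]}}$ converge weakly to $X^H$ from any convergent sequence of
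starting points. The diffusions $X^E$ and $X^H$ have the same local spectral dimension.
\item If $\rho>\max_i\theta_ir_i$, then the heat semigroups of $E^{[n_k]}$ converge to that of $H$ in
operator norm at every positive time.
\end{enumerate}
\end{thm}

The local spectral dimension may be read from the trace of the heat kernel, from its supremum, or from
its diagonal value at a typical point; Theorem~\ref{thm:spec} covers all three. For one-parameter
families, Corollary~\ref{cor:one} gives the convergence theorem of \cite{HY} without the injectivity
and growth assumptions, proves the conjecture, and provides a limit for the Vicsek set.

One would like to replace part (2) of Theorem~\ref{thm:orbit} by convergence of the whole sequence, at
least up to a period. This is false as soon as $q=4$.

\begin{thm}\label{thm:counter}
There is a p.c.f.\ self-similar set with four boundary points and all $r_i=1$, carrying a
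non-degenerate orbit with $\rho=2$, for which the following hold.
\begin{enumerate}
\item $E^{[n]}$ converges along no arithmetic progression, and $\Omega\ne\Omega_*$.
\item $\inf_n\rho^kD_{n+k}/D_n\le C/k$ for all $k\ge1$.
\item Magnification about one fixed boundary point gives two subsequential limits whose pointed state
spaces are not homeomorphic.
\end{enumerate}
\end{thm}

Thus none of the polynomial correction, the exceptional scales and the bound $q\le3$ can be removed
from Theorem~\ref{thm:orbit}.

The proof of Theorem~\ref{thm:orbit} has two parts. First we follow a function which minimizes
$E_{n+p}/E_n$ into smaller and smaller cells, and find that some resistance decays at the slowest
possible rate for arbitrarily long stretches. The idea of combining such extremal functions with a
Perron--Frobenius argument comes from the work of Sabot \cite{Sab} and Peirone \cite{Pei} on
non-degenerate eigenforms; Lemma~\ref{ratio} lets us use it while the networks degenerate. Second, we
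show that a stretch of length $k$ is followed by one of length $k^2$, for a resistance which is
smaller by at most a power of $k$. Here we compare the orbit with degenerate fixed points, which are
also the basic objects of \cite{Sab}.

Section~2 sets up the space of networks and Section~3 proves Theorem~\ref{thm:orbit}. The limit spaces
are constructed in Section~4. In Section~5 we prove Theorem~\ref{thm:process}, using \cite{Cro} as in
\cite{HY}, and finish with the example for Theorem~\ref{thm:counter}.

\section{Preliminaries}

\subsection{Self-similar sets and measures}

Let $F$ be a compact connected metric space and let $\psi_1,\dots,\psi_N$ be injective contractions
with $F=\bigcup_i\psi_i(F)$. Write $\Wbb_n$ for the words of length $n$ in $\{1,\dots,N\}$, $\Wbb$ for
the infinite words, $\omega|n$ for the first $n$ letters of $\omega\in\Wbb$, and $\pi:\Wbb\to F$ for
the address map. For $w\in\Wbb_n$ put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ and
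$F_w=\psi_w(F)$. The \emph{boundary} $V$ is the set of $x$ such that
$\psi_w(x)\in\bigcup_{i\ne j}F_i\cap F_j$ for some non-empty word $w$. Following \cite{HY}, $F$ is
\emph{generalized p.c.f.} if $V$ is finite. We assume this, with $q=\#V\ge2$.

The sets $F^n=\bigcup_{w\in\Wbb_n}\psi_w(V)$ increase to a dense set $F^\infty$, and
\begin{equation}\label{ramified}
F_w\cap F_v=\psi_w(V)\cap\psi_v(V)\qquad\text{for distinct }w,v\in\Wbb_n;
\end{equation}
see \cite[Section 1.3]{Kig01}. Hence $F^\infty\cap F_w=\psi_w(F^\infty)$. As $F$ is connected, any two
points of $F^1$ are linked by a chain of at most $N$ of the sets $\psi_i(V)$.

We fix $r_i>0$ and $\theta_i>0$ with $\sum_i\theta_i=1$, and write $r_w,\theta_w$ for products along a
word and $r_{\max}=\max_ir_i$. Let $\tilde\mu$ be the Bernoulli measure on $\Wbb$ with weights
$\theta$, and let $\mu=\tilde\mu\circ\pi^{-1}$. Positive constants $c,C$ may change from line to line,
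and $\asymp$ denotes comparability up to such constants.

\subsection{Networks}

\begin{defn}
A \emph{network} on a finite set $U$ is a function $E:\Rbb^U\to[0,\infty]$ of the form
\[
E(u)=\sum_ec_e\,du(e)^2,\qquad c_e\in[0,\infty].
\]
Here $e=\{x,y\}$ runs over pairs of points, $du(e)=|u(x)-u(y)|$ and $\infty\cdot0=0$. Networks are
ordered pointwise and given the topology of pointwise convergence. The \emph{trace} of $E$ on
$U'\subseteq U$ is $u\mapsto\inf\{E(f):f|_{U'}=u\}$. The \emph{resistance} between distinct points is
\[
R_E(x,y)=\bigl(\inf\{E(u):u(x)=0,\ u(y)=1\}\bigr)^{-1}\in[0,\infty].
\]
We put $R_E(x,x)=0$ and $D(E)=\max_eR_E(e)$.
\end{defn}

The \emph{type} of $E$ is the pair $(P,Q)$ of partitions of $U$ into the components formed by the edges
of infinite conductance and of positive conductance, respectively. These are the relations $R_E=0$ and
$R_E<\infty$. Call a function \emph{$P$-measurable} if it is constant on each class of $P$. Then
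$E(u)<\infty$ exactly when $u$ is $P$-measurable, and $E(u)=0$ exactly when $u$ is $Q$-measurable.

On $P$-measurable functions $E$ is an ordinary network, with finite conductances, whose vertices are
the classes of $P$. We write $E(u,u')$ for its bilinear form. The \emph{pattern} of $E$ is $P$ together
with the graph of positive conductances of this ordinary network. It determines the type. We call $E$
\emph{non-degenerate} if $0<R_E(e)<\infty$ for all $e$. In that case $c_e\le1/R_E(e)$, so
\begin{equation}\label{compare}
\max_e\frac{du(e)^2}{R_E(e)}\le E(u)\le\sum_e\frac{du(e)^2}{R_E(e)}.
\end{equation}

\begin{lem}\label{compact}
The networks on $U$ form a compact metrizable space. The trace of a network is a network. Traces and
resistances depend continuously on the network. The function $R_E$ satisfies the triangle inequality
and determines $E$.
\end{lem}

\begin{proof}
The space is a continuous Hausdorff image of the compact metric space of conductance vectors. Let
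$E^k\to E$. By passing to subsequences along which the conductances converge, we see that
$\liminf_kE^k(f_k)\ge E(f)$ whenever $f_k\to f$. The infimum defining the trace at $u$ may be
restricted to the compact set of functions with values in $[\min u,\max u]$. It is therefore attained,
and lower semicontinuous in $E$. As an infimum of continuous functions it is also upper
semicontinuous. Resistances are a special case.

For non-degenerate networks it is classical that traces are networks and that $R_E$ is a metric which
determines $E$ \cite[Section 2.1]{Kig01}. The statement on traces and the triangle inequality extend by
density. Finally $R_E$ determines the type, and hence the ordinary network on each component.
\end{proof}

The next observation requires no bound on the conductances, which is why it is useful.

\begin{lem}\label{ratio}
Suppose that $u_k\to u$ in $\Rbb^U$, and let $E^k$ be any networks with $E^k(u_k)<\infty$ and
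$0<E^k(u)<\infty$. Then $E^k(u_k,u)/E^k(u)\to1$.
\end{lem}

\begin{proof}
The quotient is a weighted average of the numbers $(u_k(x)-u_k(y))/(u(x)-u(y))$ over the pairs with
$u(x)\ne u(y)$. Each of these tends to $1$.
\end{proof}

\subsection{The renormalization map}

For a network $E$ on $V$, define a network on $F^n$ by
\[
\Psi^nE(f)=\sum_{w\in\Wbb_n}r_w^{-1}E(f\circ\psi_w),
\]
and let $\Lambda E$ be the trace of $\Psi E=\Psi^1E$ on $V$. The map $\Lambda$ is continuous, order
preserving and positively homogeneous. By \eqref{ramified} the trace of $\Psi^{n+1}E$ on $F^n$ is
$\Psi^n\Lambda E$. In particular $\Lambda^n$ is the renormalization map of the system
$(\psi_w,r_w)_{w\in\Wbb_n}$.

\begin{defn}
An \emph{orbit} is a sequence $H=(H_n)_{n\ge0}$ of networks on $V$ with $\Lambda H_{n+1}=H_n$. It is
\emph{non-degenerate} if every $H_n$ is. Its shift is $\sigma H=(H_{n+1})_{n\ge0}$. With the product
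topology the orbits form a compact metrizable space.
\end{defn}

\begin{lem}\label{pattern}
\begin{enumerate}
\item There is $p_0$, depending only on $q$, such that the pattern is constant along each orbit of
$\Lambda^{p_0}$.
\item Suppose that $E$ and $\Lambda E$ both have type $(P,Q)$. Each $P$-measurable $u$ has a unique
extension $h_Eu$ to $F^1$ which satisfies $\Psi E(h_Eu)=\Lambda E(u)$ and vanishes on the components
of $\Psi E$ that miss $V$. The map $h_E$ is linear, preserves positivity, is unchanged when $E$ is
multiplied by a constant, and is continuous in $E$ while the type is fixed. For $u\ge0$, the support
of $h_Eu$ depends only on $\supp u$ and the pattern of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The type and pattern of $E$ determine, respectively, the type and pattern of $\Psi E$. Regard $\Psi E$
as an ordinary network on its shorted classes, and call a class a boundary class if it meets $V$. Two
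boundary classes have positive conductance in the trace exactly when they are joined by a path through
no other boundary class. Thus $\Lambda$ induces a map on the finite set of patterns. Every term of an
infinite backward orbit of this map is periodic, so we may take $p_0$ to be the factorial of the number
of patterns.

In (2) we minimize, over an affine space determined by $u$ and the type, a strictly convex quadratic
function which depends continuously on $E$. This gives existence, uniqueness and continuity. On a
component meeting $V$, the value $h_Eu(z)$ is the mean of $u$ at the first boundary class hit by the
random walk from $z$. The other assertions follow.
\end{proof}

\section{Scaling of non-fixed-point orbits}

Fix a non-degenerate orbit $E$ and write $R_n=R_{E_n}$ and $D_n=D(E_n)$. Let $\Xcal$ be the closure of
$\{s\sigma^nE:s>0,\ n\ge0\}$. This is a compact set of orbits, invariant under shifts and positive
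multiples. We make two normalizations, both of which are removed in Section~\ref{sec:proof}. The first
is achieved by replacing $\Lambda$ by $\Lambda^{p_0}$.

\begin{ass}\label{ass1}
The pattern is constant along every orbit of $\Lambda$.
\end{ass}

\begin{lem}\label{step}
Uniformly in $n$ we have $R_{n+1}\asymp R_n$ and $E_{n+1}\asymp E_n$.
\end{lem}

\begin{proof}
Suppose that $R_{n+1}(e)/R_n(e)$ tends to $0$ or $\infty$ along a subsequence. A limit point $H$ of
$R_n(e)\sigma^nE$ along it has $R_{H_0}(e)=1$ and $R_{H_1}(e)\in\{0,\infty\}$, contrary to
Assumption~\ref{ass1}. The second claim follows from the first by \eqref{compare}.
\end{proof}

\subsection{The scaling factor}

Put $M=2^q$ and $b=(M!)^2$. Let $m_n$ be the minimum of $E_{n+b}(u)/E_n(u)$ over non-constant $u$.
Since $\Lambda$ preserves order, $m_n$ is non-increasing. Its limit $m$ is positive by
Lemma~\ref{step}. Thus $E_{n+kb}\ge m^kE_n$, and we show that this bound is nearly attained.

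\begin{prop}\label{factor}
For every $k\ge1$ there are $n\ge0$ and a non-constant $u$ with $E_{n+kb}(u)\le2m^kE_n(u)$.
\end{prop}

\begin{proof}
Every $H\in\Xcal$ satisfies $H_{j+b}\ge mH_j$. Call $(H,u)$ \emph{tight} if $H\in\Xcal$,
$0<H_0(u)<\infty$ and $H_b(u)=mH_0(u)$. Then $u$ is a null vector of the non-negative form
$H_b-mH_0$, so
\begin{equation}\label{euler}
H_b(u,\varphi)=mH_0(u,\varphi)\qquad\text{whenever }H_0(\varphi)<\infty.
\end{equation}

\emph{Step 1: limits of tight pairs.} Let $u_n$ attain $m_n$, with $\min u_n=0$ and $\max u_n=1$, and
pass to a subsequence along which $u_n\to u$. We have $E_{n+b}(u_n,u)=m_nE_n(u_n,u)$, so
$E_{n+b}(u)/E_n(u)\to m$ by Lemma~\ref{ratio}. Any limit point of $\sigma^nE/E_n(u)$ therefore forms a
tight pair with $u$.

Among the types of tight pairs choose one, $(P,Q)$, for which $\#P-\#Q$ is least. From now on tight
pairs are required to have this type. They have the following closure property.
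\begin{quote}
$(*)$ Let $(H^k,u_k)$ be tight and let $u_k\to u$, where $u$ is not $Q$-measurable. Then
$H^k_b(u)/H^k_0(u)\to m$, and $(H,u)$ is tight for every limit point $H$ of $H^k/H^k_0(u)$.
\end{quote}
The convergence follows from \eqref{euler} and Lemma~\ref{ratio}. If $H$ has type $(P',Q')$, then by
continuity of resistances $P'$ is coarser than $P$ and $Q'$ is finer than $Q$. Minimality forces
$(P',Q')=(P,Q)$.

\emph{Step 2: passing to a cell.} A \emph{move} is a pair $\xi=(i,U)$, where $1\le i\le N$ and $U$ is a
class of $Q$. For $H\in\Xcal$ of type $(P,Q)$ put
\[
T^j_\xi u=1_U\cdot(h_{H_j}u)\circ\psi_i .
\]
Suppose that $H_b(u)=mH_0(u)<\infty$, and let $f=h_{H_{b+1}}u$. Then
\[
mH_0(u)=H_b(u)=\Psi H_{b+1}(f)\ge m\Psi H_1(f)\ge mH_0(u).
\]
Equality holds throughout, so $f=h_{H_1}u$. Each of $\Psi H_{b+1}(f)$ and $m\Psi H_1(f)$ is a sum over
moves, and the inequality between them holds term by term. Hence for every move
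\begin{equation}\label{propagate}
T^1_\xi u=T^{b+1}_\xi u,\qquad H_{b+1}(T^1_\xi u)=mH_1(T^1_\xi u).
\end{equation}

\emph{Step 3: a periodic sequence of moves.} Call $u$ \emph{admissible} if it is non-negative and
$P$-measurable and its support is a non-empty proper subset of one class of $Q$. Such a function is not
$Q$-measurable. If $(H,u)$ is tight and $u$ is not constant on the class $U$, then
$1_U(u-\min_Uu)$ is admissible and also forms a tight pair with $H$.

For admissible $u$ there is a move with $T^1_\xi u$ admissible. Indeed, two points of one class of $Q$
are connected in $\Psi H_1$. So $\Psi H_1$ has an edge of positive conductance joining a point where
$h_{H_1}u>0$ to one where $h_{H_1}u=0$, and this edge comes from a class $U$ in some cell $i$. By
Lemma~\ref{pattern} the move can be chosen as a function of $\supp u$ alone, the same at each level of
$H$. When we iterate, the supports become periodic with some period $\ell\le M$. Repeating one period
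$b/\ell$ times gives moves $\xi_1,\dots,\xi_b$, which we now fix.

For any $H\in\Xcal$ of type $(P,Q)$ define the positivity preserving operators
\[
B_k=T^{kb+b}_{\xi_b}\cdots T^{kb+1}_{\xi_1},\qquad k\ge0.
\]
They act on supports of non-negative functions by a map $\Theta$ which may depend on $H$ but not on
$k$. It is the $(b/\ell)$th power of a self-map of a set with at most $M$ elements, and $M!$ divides
$b/\ell$. Hence $\Theta\circ\Theta=\Theta$.

Call a tight pair $(H,g_0)$ a \emph{cycle} if $g_0$ is admissible and the functions defined by
$g_{k+1}=B_kg_k$ all have the same support as $g_0$. The preceding construction, with its initial
segment discarded, shows that cycles exist. For a cycle, \eqref{propagate} shows that each
$(\sigma^{kb}H,g_k)$ is tight and that $B_{k+1}g_k=g_{k+1}$. Therefore
\begin{equation}\label{difference}
tg_{k+1}-g_{k+2}=B_{k+1}(tg_k-g_{k+1}),\qquad t\in\Rbb.
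\end{equation}

\emph{Step 4: convergence along a cycle.} Choose a cycle whose support $S$ has as few points as
possible. By \eqref{difference}, $\min_S(g_{k+1}/g_k)$ is non-decreasing in $k$, and
$\max_S(g_{k+1}/g_k)$ decreases to some $t>0$. Choose $k_j\to\infty$ such that
$g_{k_j}/\max g_{k_j}$ converges to a function $g_0'$, necessarily admissible. By $(*)$ we may assume
that multiples of $\sigma^{k_jb}H$ converge to an orbit $H'$ with $(H',g_0')$ tight. Let $(g'_k)$ be
the sequence generated by this pair. By the continuity in Lemma~\ref{pattern},
\[
g'_k=\lim_{j\to\infty}\frac{g_{k_j+k}}{\max g_{k_j}}.
\]
The ratios $g_{k+1}/g_k$ are bounded above and below on $S$, so the $g'_k$ have a common support,
contained in $S$. Thus $(H',g_0')$ is a cycle, and by minimality its support is $S$. It follows that
$\max_S(g'_{k+1}/g'_k)=t$ for every $k$.

The functions $tg'_k-g'_{k+1}$ are therefore non-negative, and their supports $Z_k$ are proper subsets
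of $S$. By \eqref{difference} for $H'$ we have $Z_{k+1}=\Theta(Z_k)$, so $Z_k=Z_1$ for $k\ge1$. Hence
$t^{-k}g'_k$ decreases in $k$, and for $k\ge1$ it does not change on $S\setminus Z_1$. Its limit $u$ is
admissible, and $(*)$ gives $H'_{jb+b}(u)/H'_{jb}(u)\to m$ as $j\to\infty$. Given $k$, we thus have
$H'_{jb+kb}(u)<2m^kH'_{jb}(u)<\infty$ for large $j$. Since $H'\in\Xcal$, the same inequality holds for
some shift of $E$.
\end{proof}

\subsection{The polynomial bound}

The sequence $(m^{-n}E_{nb})_n$ is an orbit of $m\Lambda^b$, which is again a renormalization map
satisfying Assumption~\ref{ass1}. So Proposition~\ref{factor} allows our second normalization.

\begin{ass}\label{ass2}
We have $E_{n+1}\ge E_n$ for all $n$. For every $k$ there are $n$ and a non-constant $u$ with
$E_{n+k}(u)\le2E_n(u)$.
\end{ass}

All resistances are now non-increasing in $n$. For a partition $P$, let $R_n(P)$ be the largest value
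of $R_n(x,y)$ with $x,y$ in one class of $P$. The next lemma says that a fixed point of type $(P,Q)$
prevents $R_n(Q)$ from decaying while $R_n(P)$ is much smaller.

\begin{lem}\label{barrier}
Suppose that $\Lambda$ has a fixed point of type $(P,Q)$. Then there is $C$ such that for all $n,k$
\[
R_n(Q)^{1/2}\le CR_{n+k}(Q)^{1/2}+C\sum_{j=n+1}^{n+k}R_j(P)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $G$ be the fixed point, and let $\tilde G\le G$ be obtained by changing its infinite conductances
to $1$. Put $\beta_n=\sup\{\tilde G(u)^{1/2}:E_n(u)=1\}$. The components of $\tilde G$ are the classes
of $Q$, so $\tilde G(u)^{1/2}$ is comparable to the largest oscillation of $u$ on such a class. Hence
$\beta_n\asymp R_n(Q)^{1/2}$.

Let $E_n(u)=1$ and extend $u$ to $f$ on $F^1$ with $\Psi E_{n+1}(f)=1$. Put
$\delta=R_{n+1}(P)^{1/2}$. Since $E_{n+1}(f\circ\psi_i)\le r_i$, the function $f$ changes by at most
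$C\delta$ across each infinite edge of $\Psi G$. So there is $\tilde f$, constant on the shorted
classes of $\Psi G$, with $|f-\tilde f|\le C\delta$. For this function
\[
\tilde G(\tilde f|_V)\le G(\tilde f|_V)=\Lambda G(\tilde f|_V)\le\Psi G(\tilde f)=\Psi\tilde G(\tilde f).
\]
The square roots of $\tilde G$ and $\Psi\tilde G$ are fixed finite seminorms, and so
\[
\tilde G(u)^{1/2}\le\Psi\tilde G(f)^{1/2}+C\delta\le\beta_{n+1}+C\delta.
\]
Thus $\beta_n\le\beta_{n+1}+CR_{n+1}(P)^{1/2}$, and we sum this inequality.
\end{proof}

Say that $(n,k,e)$ is \emph{slow} if $R_{n+k}(e)\ge\exp(-\sqrt k)R_n(e)$. Put $K=q(q-1)/2$ and
$a=5K+1$.

\begin{lem}\label{key}
For all sufficiently large $k$, if $(n,k,e)$ is slow, then there is a pair $e'$ such that
$(n+k,k^2,e')$ is slow and $R_{n+k+k^2}(e')\ge k^{-a}R_{n+k}(e)$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence of slow triples with $k\to\infty$. Put $t=R_{n+k}(e)$ and
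$I=[tk^{-a},\,t\exp(2\sqrt k)]$. Truncate each of the $K$ resistances above and below so that it takes
values in $I$. The logarithms of the truncated resistances are monotone in the level and have total
variation $O(\sqrt k)$. So there is $j\in[n,n+k)$ such that all of them change by $O(k^{-1/2})$ between
the levels $j$ and $j+1$.

Start with $s=R_j(e)\in[t,t\exp(\sqrt k)]$. As long as some value of $R_j$ lies in $[sk^{-5},s)$,
replace $s$ by that value. After at most $K$ replacements we reach a value $s=R_j(e_0)$ such that
\begin{equation}\label{gap}
tk^{-5K}\le s\le t\exp(\sqrt k),\qquad\text{and no value of $R_j$ lies in }[sk^{-5},s).
\end{equation}
Pass to a subsequence along which $e_0$ is fixed and $s\sigma^jE$ converges to an orbit $H$, of type
$(P,Q)$ say. If a pair has finite positive resistance in $H_0$, then its resistance in $E_j$ is
comparable to $s$. By \eqref{gap} this is separated from both ends of $I$ by factors tending to
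infinity. The choice of $j$ now shows that the pair has the same resistance in $H_1$ as in $H_0$. For
all other pairs this holds by Assumption~\ref{ass1}. Hence $H_1=H_0$, and $H_0$ is a fixed point of
$\Lambda$.

Since $R_{H_0}(e_0)=1$, we have $R_j(Q)\ge s$. Since $R_j(P)/s\to0$, \eqref{gap} gives
$R_j(P)<sk^{-5}$ eventually. Apply Lemma~\ref{barrier} between the levels $j$ and $n'=n+k+k^2$:
\[
R_j(Q)^{1/2}\le CR_{n'}(Q)^{1/2}+2Ck^2\cdot k^{-5/2}R_j(Q)^{1/2}.
\]
Thus $R_{n'}(Q)\ge cR_j(Q)$ for large $k$. A pair $e'$ attaining $R_{n'}(Q)$ satisfies both
$R_{n'}(e')\ge cR_{n+k}(e')$ and $R_{n'}(e')\ge ctk^{-5K}$. For large $k$ it has the two required
properties, which is a contradiction.
\end{proof}

\begin{prop}\label{poly}
There is $c>0$ such that $D_{n+l}\ge cl^{-2a}D_n$ for all $n\ge0$ and $l\ge1$.
\end{prop}

\begin{proof}
Fix $k\ge2$ beyond the threshold in Lemma~\ref{key} and with $k^{-2a}\ge\exp(-\sqrt k)$. Put
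$k_i=k^{2^i}$. If $(n,k,e)$ is slow, then $i$ applications of the lemma give
\[
D_{n+k_0+\dots+k_i}\ge(k_0\cdots k_{i-1})^{-a}R_{n+k}(e)\ge k_i^{-a}R_{n+k}(e).
\]
For $l\ge k$ choose $i\ge1$ with $l\le k_i\le l^2$. By monotonicity,
\begin{equation}\label{future}
D_{n+k+l}\ge l^{-2a}R_{n+k}(e)\qquad\text{if $(n,k,e)$ is slow and }l\ge k.
\end{equation}

Assumption~\ref{ass2} and \eqref{compare} provide $n$ and $e$ with $R_{n+k}(e)\ge R_n(e)/(2K)$. This
triple is slow, so by \eqref{future} the sequence $(D_n)$ does not decay exponentially. Hence there is
$n_0$ with $D_{n_0+k}\ge\exp(-\sqrt k)D_{n_0}$.

Whenever $D_{n+k}\ge\exp(-\sqrt k)D_n$, a pair attaining $D_{n+k}$ gives a slow triple. Then
\eqref{future} reads $D_{n+k+l}\ge l^{-2a}D_{n+k}$ for $l\ge k$. Taking $l=k$ shows that the hypothesis
holds again with $n+k$ in place of $n$. By induction the desired bound holds for $l\ge k$ at all the
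levels $n_0+k,n_0+2k,\dots$. Lemma~\ref{step} extends it to all $n$ and $l$.
\end{proof}

\begin{prop}\label{three}
If $q\le3$, then $\lim_nD_n>0$.
\end{prop}

\begin{proof}
Suppose that $D_n\to0$, and let $d_n=\min_eR_n(e)$. We first show that $d_n$ decays exponentially. If
not, then for every $k$ there is $n$ with $d_{n+k}\ge d_n/2$. A limit point $H$ of the corresponding
orbits $d_n\sigma^nE$ is non-decreasing, has all resistances at least $1/2$, and has one resistance at
most $1$. So $\lim_jH_j$ is a fixed point of $\Lambda$, of a type $(P,Q)$ in which $P$ consists of
singletons and $Q$ does not. Lemma~\ref{barrier} gives $0<R_0(Q)\le CR_k(Q)$ for all $k$, a
contradiction.

By Proposition~\ref{poly} we now have $d_n/D_n\to0$, so $q=3$. The other two resistances are within
$d_n$ of $D_n$, and by Lemma~\ref{step} the pair $e$ attaining $d_n$ is eventually constant.
Proposition~\ref{poly} also gives a subsequence along which $D_{n+1}/D_n\to1$. Along it $D_nE_n$ and
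$D_nE_{n+1}$ have the same limit, a connected fixed point in which only $e$ is shorted. Letting
$k\to\infty$ in Lemma~\ref{barrier} gives $D_n^{1/2}\le C\sum_{j>n}d_j^{1/2}$ for large $n$. So $D_n$
decays exponentially, contrary to Proposition~\ref{poly}.
\end{proof}

\subsection{Self-similarity of the limits}\label{sec:proof}

We now drop Assumptions~\ref{ass1} and~\ref{ass2}.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $m$ be the number in Proposition~\ref{factor} for the orbit $(E_{np_0})_n$ of $\Lambda^{p_0}$. Put
$p=p_0b$, $\rho=m^{1/p}$ and $A=2a$. Then $E_{n+p}\ge\rho^pE_n$ when $p_0$ divides $n$, and applying
$\Lambda$ extends this to all $n$. Together with $D_n\le Nr_{\max}D_{n+1}$ it gives
$D_{n+1}\asymp D_n$. Now \eqref{scaling} follows from Proposition~\ref{poly}, applied to
$(\rho^{-np}E_{np})_n$. This proves (1).

By Lemma~\ref{compact}, every $H$ in the closure of $\{E^{[n]}\}$ has $D(H_0)=1$ and satisfies (1) with
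the same constants. On this closure define the continuous functions
\[
\delta_j(H)=\log\frac{\sum_eR_{H_j}(e)}{\rho^p\sum_eR_{H_{j+p}}(e)}\in[0,C],\qquad
\Delta(H)=\sum_{j\ge0}2^{-j}\delta_j(H).
\]
We have $\rho^pR_{H_{j+p}}\le R_{H_j}$, and resistances determine networks. So $\Delta(H)=0$ exactly
when $H_{j+p}=\rho^pH_j$ for all $j$. The sum of $\delta_j(E^{[n]})$ over $L\ge2$ consecutive values of
$n$ telescopes, and by \eqref{scaling} it is at most $C\log L$, uniformly in $j$. The same bound
therefore holds for $\Delta(E^{[n]})$. In particular $\liminf_n\Delta(E^{[n]})=0$, so $\Omega_*$ is
non-empty. By compactness, $\Delta(E^{[n]})$ is bounded below by a positive constant for all but
finitely many of the $n$ with $E^{[n]}\notin\Ucal$. This proves (2).

Each $\rho^nR_n(e)$ is non-increasing along residue classes modulo $p$. If $\rho^nD_n$ does not tend to
zero, then its limit along every class is positive, because $D_{n+1}\asymp D_n$. So all the
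resistances of $E^{[np+j]}$ converge, and the limit orbit lies in $\Omega_*$. The last assertion of (3)
is Proposition~\ref{three}.
\end{proof}

\section{Construction of the limit spaces}

We construct each limit space as a quotient of $F$. It need not be a self-similar structure with
injective maps, and this is why no injectivity assumption appears.

\begin{defn}
For $C_0,\eta>0$, let $\Ocal(C_0,\eta)$ be the set of orbits with $0<D(H_n)\le C_0\eta^{-n}$ for all
$n$.
\end{defn}

For $H\in\Ocal(C_0,\eta)$ the networks $\Psi^nH_n$ are connected and compatible under traces. Their
resistances define a pseudometric $R^H$ on $F^\infty$, and we put $\Ecal^H(f)=\sup_n\Psi^nH_n(f)$.
Directly from the definition,
\begin{equation}\label{decomp}
\Ecal^H(f)=\sum_{w\in\Wbb_n}r_w^{-1}\Ecal^{\sigma^nH}(f\circ\psi_w).
\end{equation}

\begin{lem}\label{metric}
Let $\eta>r_{\max}$. For $H\in\Ocal(C_0,\eta)$, $R^H$ extends to a continuous pseudometric on $F$, and
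\begin{equation}\label{diam}
R^H(x,y)\le Cr_w\eta^{-n},\qquad w\in\Wbb_n,\ x,y\in F_w,
\end{equation}
with $C$ independent of $H$. The map $H\mapsto R^H$ is continuous from $\Ocal(C_0,\eta)$ to
$C(F\times F)$.
\end{lem}

\begin{proof}
If $v\in\Wbb_j$, then any two points of $\psi_v(F^1)$ are at distance at most
$Nr_{\max}r_vD(H_{j+1})$. A point of $F^\infty\cap F_w$ has the form $\psi_{wv}(z)$ with $z\in V$. Join
it to $\psi_w(z)$ through the points $\psi_{wv'}(z)$, where $v'$ runs over the prefixes of $v$. Summing
a geometric series gives \eqref{diam} on $F^\infty\cap F_w$.

Sufficiently close points of $F$ lie in intersecting sets $F_w,F_v$ of level $n$, and these share a
point of $F^n$. So $R^H$ is uniformly continuous and extends to $F$, as does \eqref{diam}. By
\eqref{diam}, $R^H$ is determined up to an error $C(r_{\max}/\eta)^n$ by its values on $F^n$. These are
continuous in $H$ by Lemma~\ref{compact}.
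\end{proof}

Suppose that $\eta>r_{\max}$. Let $F_H$ be the compact metric space obtained from $(F,R^H)$ by
identifying points at distance zero. The image $\mu_H$ of $\mu$ has full support.

We use the following results of Kigami \cite[Theorems 3.13, 9.4, 9.9 and 10.4]{Kig12}. A compatible
sequence of finite connected networks defines a resistance form on the resistance completion of the
union of the vertex sets, and the metric of the completion is its resistance metric. If this space is
compact and carries a probability measure of full support, then the form is a regular Dirichlet form.
Its Hunt process is defined from every starting point and has a jointly continuous transition density.

After the identifications, the networks $\Psi^nH_n$ form such a sequence, with completion $F_H$. The
form is $\Ecal^H$ on $\{f\in C(F):\Ecal^H(f)<\infty\}$; these functions descend to $F_H$ because
\begin{equation}\label{holder}
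|f(x)-f(y)|^2\le R^H(x,y)\Ecal^H(f).
\end{equation}
The form is local, since by \eqref{diam} no cell of a sufficiently high level meets both of two given
disjoint compact subsets of $F_H$.

\begin{defn}
We write $X^H$ for the diffusion associated with $\Ecal^H$ on $L^2(F_H,\mu_H)$, and $p^H_t$ for its
transition density, regarded as a function on $F\times F$.
\end{defn}

\begin{rem}\label{rem:space}
\begin{enumerate}
\item Minimizing one level at a time extends a function of finite energy on $F^n$ to a continuous
function on $F$ with the same energy. For $w\in\Wbb_n$, the extension is constant on $F_w$ if the
function is constant on $\psi_w(V)$. For a non-degenerate orbit these extensions separate points, so
$F_H=F$.
\item By \eqref{decomp}, $X^{E^{[n]}}$ is obtained from the diffusion $X^E$, reflected in any $F_w$ with
$w\in\Wbb_n$, by applying $\psi_w^{-1}$ and taking $\theta_wr_wD_n$ as the unit of time.
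\item If $H\in\Omega_*$, then \eqref{decomp} is the self-similarity relation
$\Ecal^H(f)=\sum_{w\in\Wbb_p}\rho^pr_w^{-1}\Ecal^H(f\circ\psi_w)$.
\end{enumerate}
\end{rem}

\section{Convergence of processes}

\subsection{Weak convergence}

As ambient space we take $\Mcal=C(F)$ with the uniform norm. The map $\iota_H(x)=R^H(x,\cdot)$ embeds
$F_H$ isometrically in $\Mcal$, so we may regard $X^H$ as a random element of the Skorokhod space
$\Dcal_\Mcal[0,\infty)$.

\begin{thm}\label{thm:weak}
Let $\eta>r_{\max}$. If $H^k\to H$ in $\Ocal(C_0,\eta)$ and $x_k\to x$ in $F$, then $X^{H^k}$ started
from $x_k$ converges weakly in $\Dcal_\Mcal[0,\infty)$ to $X^H$ started from $x$.
\end{thm}

\begin{proof}
We use the following case of \cite[Theorem 7.1 and Remark 1.3(b)]{Cro}. Let compact resistance metric
spaces, each with a probability measure of full support and a marked point, be isometrically embedded
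in a complete separable metric space. If the sets converge in the Hausdorff metric, the measures
weakly, and the marked points in the metric, to another such triple, then the associated processes
converge weakly in the Skorokhod space. By Lemma~\ref{metric}, $\iota_{H^k}\to\iota_H$ uniformly on
$F$, and $\iota_H$ is continuous. This gives all three convergences.
\end{proof}

\subsection{The local spectral dimension}

Let $\rho>r_{\max}$, and put $\hat r_i=r_i/\rho$ and $\tau_i=\theta_i\hat r_i$. Define
$\gamma,\gamma_\infty,\gamma_0\in(0,1)$ by
\[
\sum_i\tau_i^\gamma=1,\qquad
\gamma_\infty=\max_i\frac{\log\theta_i}{\log\tau_i},\qquad
\gamma_0=\frac{\sum_i\theta_i\log\theta_i}{\sum_i\theta_i\log\tau_i}.
\]

\begin{thm}\label{thm:spec}
Let $H$ be an orbit for which the numbers $D_n=D(H_n)$ are finite and positive and satisfy
\eqref{scaling} with $\rho>r_{\max}$. Then, as $t\downarrow0$,
\[
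\int_Fp^H_t(x,x)\,\mu(dx)=t^{-\gamma+o(1)},\qquad\sup_xp^H_t(x,x)=t^{-\gamma_\infty+o(1)},
\]
and $p^H_t(x,x)=t^{-\gamma_0+o(1)}$ for $\mu$-almost every $x$.
\end{thm}

\begin{proof}
We estimate the resolvent density
\[
g_\lambda(x)=\int_0^\infty\exp(-\lambda t)p^H_t(x,x)\,dt
=\sup_{f\ne0}\frac{f(x)^2}{\Ecal^H(f)+\lambda\int f^2\,d\mu}.
\]
For $x,y\in F_w$, \eqref{diam} and \eqref{holder} give $f(x)^2\le2f(y)^2+C\hat r_w\Ecal^H(f)$.
Averaging over $y$, and using $\mu(F_w)\ge\theta_w$, we obtain
\begin{equation}\label{gupper}
g_\lambda(x)\le C\bigl(\hat r_w+(\lambda\theta_w)^{-1}\bigr),\qquad x\in F_w.
\end{equation}

For a lower bound, consider $H'=D_n\sigma^nH$, which lies in $\Ocal(C,\rho)$. Some $y_0\in V$ is at
$R^{H'}$-distance $1$ from another point. As $F$ is connected, $R^{H'}(y_0,\cdot)$ takes every value in
$[0,1]$. One of these differs by at least $1/(2q)$ from each of its values on $V$, so some point is at
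distance at least $1/(2q)$ from $V$. By \eqref{diam} there are $\ell$, independent of $n$, and
$v_n\in\Wbb_\ell$ such that $F_{v_n}$ is at distance at least $1/(4q)$ from $V$.

Let $z\in F_{v_n}$. For each $y\in V$ there is a function with values in $[0,1]$ and
$\Ecal^{H'}$-energy at most $4q$ which is $1$ at $z$ and $0$ at $y$. The minimum $\varphi$ of these
functions has energy at most $4q^2$ and vanishes on $V$. For $w\in\Wbb_n$, extend
$\varphi\circ\psi_w^{-1}$ by zero to a function $f$ on $F$. By \eqref{ramified} and \eqref{decomp},
$\Ecal^H(f)\le4q^2/(r_wD_n)$ and $\int f^2\,d\mu\le\theta_w$. With \eqref{scaling} this gives, for
$n\ge1$,
\begin{equation}\label{glower}
g_\lambda(x)\ge c\min\bigl(n^{-A}\hat r_w,\,(\lambda\theta_w)^{-1}\bigr),\qquad
w\in\Wbb_n,\ x\in F_{wv_n}.
\end{equation}

For $\lambda\ge2$ let $\Pi_\lambda$ be the set of words $w$ with $\tau_w\le1/\lambda$ that have no
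proper prefix with this property. Their cylinders partition $\Wbb$, their lengths are comparable to
$\log\lambda$, and they satisfy $\hat r_w\asymp(\lambda\theta_w)^{-1}$. Since
$\sum_{w\in\Pi_\lambda}\tau_w^\gamma=1$, we have $\#\Pi_\lambda\asymp\lambda^\gamma$. Since
$\theta_i\ge\tau_i^{\gamma_\infty}$, with equality for some $i$, we have
$\max_{w\in\Pi_\lambda}\theta_w^{-1}\asymp\lambda^{\gamma_\infty}$. Thus \eqref{gupper} and
\eqref{glower} give, as $\lambda\to\infty$,
\[
\int g_\lambda\,d\mu=\lambda^{\gamma-1+o(1)},\qquad\sup g_\lambda=\lambda^{\gamma_\infty-1+o(1)}.
\]
For almost every $\omega$, the law of large numbers gives
$\theta_{\omega|n}=\tau_{\omega|n}^{\gamma_0+o(1)}$. By the Borel--Cantelli lemma, for all large $n$
there is also $n'\in[n,n+\sqrt n]$ such that $\omega|n'$ is followed in $\omega$ by $v_{n'}$. Apply
\eqref{gupper} to the word $\omega|n\in\Pi_\lambda$ and \eqref{glower} to $\omega|n'$. This gives
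$g_\lambda(\pi(\omega))=\lambda^{\gamma_0-1+o(1)}$.

Finally, $p^H_t(x,x)$ is non-increasing in $t$, so
\[
tp^H_t(x,x)\le3g_{1/t}(x),\qquad g_\lambda(x)\le3g_{1/t}(x)+\lambda^{-1}p^H_t(x,x).
\]
We may integrate these inequalities or take suprema in them. The first gives the three upper bounds. In
the second take $\lambda=t^{-1+\varepsilon}$. As the three exponents are less than $1$, the term
involving $g_{1/t}$ is negligible compared with the left side. Letting $\varepsilon\downarrow0$ gives
the lower bounds.
\end{proof}

\subsection{Orbits which are not regular}

When $\eta\le r_{\max}$ the estimate \eqref{diam} is not available, and we work with semigroups. Put
$\kappa=\max_i\theta_ir_i$. Fix $z\in V$ and let $\pi_n(\omega)=\psi_{\omega|n}(z)$. For
$H\in\Ocal(C_0,\eta)$, take the trace of $\Psi^nH_n$ on $\pi_n(\Wbb)$ and identify shorted points.
Consider the reversible random walk on this network with speed measure $\tilde\mu\circ\pi_n^{-1}$.
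Its semigroup lifts to a symmetric Markov semigroup $\mathsf T^{H,n}_t$ on $L^2(\Wbb,\tilde\mu)$: we
average over the fibres of the map from $\Wbb$ to the state space, apply the semigroup, and pull back.

\begin{thm}\label{thm:semi}
Let $\eta>\kappa$ and $t>0$. As $n\to\infty$, $\mathsf T^{H,n}_t$ converges in operator norm, uniformly
over $H\in\Ocal(C_0,\eta)$. The limits $\mathsf T^H_t$ form a symmetric Markov semigroup, the
\emph{heat semigroup} of $H$, and $H\mapsto\mathsf T^H_t$ is continuous in operator norm. If
$\eta>r_{\max}$, it is the lift of the semigroup of $X^H$.
\end{thm}

\begin{proof}
Let $\Fcal$ be the Hilbert space of functions on $F^\infty$ of finite energy $\Ecal^H$, modulo
constants. Let $L^2_0$ be the space of functions of mean zero in $L^2(\Wbb,\tilde\mu)$. Define
$J_n:\Fcal\to L^2_0$ by $J_nf=f\circ\pi_n-\int f\circ\pi_n\,d\tilde\mu$, and put $G_n=J_nJ_n^*$. The
usual formula for the energy of a current with prescribed sources gives, for $g\in L^2_0$,
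\begin{equation}\label{green}
\langle G_ng,g\rangle=\sup_{f\ne0}\frac{\langle J_nf,g\rangle^2}{\Ecal^H(f)}
=-\frac12\iint R^H(\pi_n\omega,\pi_n\omega')g(\omega)g(\omega')\,d\tilde\mu\,d\tilde\mu.
\end{equation}
So $G_n$ is the lifted Green operator of the walk, and it is norm continuous in $H$. On $L^2_0$ we have
$\mathsf T^{H,n}_t=\chi_t(G_n)$, where $\chi_t(s)=\exp(-t/s)$ and $\chi_t(0)=0$.

If $\omega|n=w$, then $\pi_n\omega$ and $\pi_{n+1}\omega$ both lie in $\psi_w(F^1)$. Hence
\[
\|J_{n+1}f-J_nf\|^2\le Nr_{\max}D(H_{n+1})\sum_{w\in\Wbb_n}\theta_w\,\Psi H_{n+1}(f\circ\psi_w)
\le C(\kappa/\eta)^n\Ecal^H(f).
\]
As $J_0=0$, the operators $G_n$ are bounded and converge in norm, uniformly in $H$. The function
$\chi_t$ is a uniform limit of polynomials on bounded intervals, so the same holds for
$\chi_t(G_n)$. The semigroup property, the Markov property and continuity in $H$ pass to the limit. If
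$\eta>r_{\max}$, then by Lemma~\ref{metric} the kernel in \eqref{green} converges uniformly to
$-\frac12R^H(\pi\omega,\pi\omega')$, which gives the Green operator of $X^H$.
\end{proof}

Norm convergence of the semigroups implies convergence of all stationary correlations
$\langle g_0,\mathsf T_{t_1}(g_1\mathsf T_{t_2}(g_2\cdots))\rangle$ of bounded functions.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
By Theorem~\ref{thm:orbit}, the orbits $E^{[n]}$ and their limits lie in one class $\Ocal(C,\rho)$ and
satisfy \eqref{scaling}, as does $E$. Apply Theorems~\ref{thm:weak}, \ref{thm:spec}
and~\ref{thm:semi}. The exponents in Theorem~\ref{thm:spec} depend on the orbit only through $\rho$.
\end{proof}

\subsection{One-parameter families}

Let $(\mathsf E_v)_{v>0}$ be non-degenerate networks on $V$ in which each pair has been assigned the
conductance $0$, $1$ or $v$. Suppose that $D(\mathsf E_\infty)>0$, that
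$\Lambda\mathsf E_v=\rho(v)^{-1}\mathsf E_{\alpha(v)}$ with $\rho(v)\to\rho_G\in(0,\infty)$ as
$v\to\infty$, and that $\alpha$ has a continuous right inverse on some $(v_0,\infty)$ with
$\alpha^{-1}(v)>v$. Every iterable family in the sense of \cite{HY} has these properties, with
$\rho_G>r_{\max}$. For $v>v_0$ put
\[
H^v_n=\Bigl(\prod_{j=1}^n\rho(\alpha^{-j}(v))\Bigr)\mathsf E_{\alpha^{-n}(v)},\qquad
H^\infty_n=\rho_G^n\mathsf E_\infty.
\]
Under the assumptions of \cite{HY}, these orbits define the processes called $X^v$ and $X^*$ there.

\begin{cor}\label{cor:one}
If $\rho_G>r_{\max}$, then $X^{H^v}\to X^{H^\infty}$ weakly as $v\to\infty$, and for every $v>v_0$ the
three exponents of Theorem~\ref{thm:spec} are the same for $X^{H^v}$ and $X^{H^\infty}$. If
$\rho_G>\kappa$, then $\mathsf T^{H^v}_t\to\mathsf T^{H^\infty}_t$ in operator norm for every $t>0$.
\end{cor}

\begin{proof}
Clearly $H^v\to H^\infty$. For any $\eta<\rho_G$ and all large $v$, these orbits lie in
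$\Ocal(D(\mathsf E_1),\eta)$. So Theorems~\ref{thm:weak} and~\ref{thm:semi} apply. For fixed $v>v_0$ we
have $\alpha^{-n}(v)\to\infty$, and hence $D(H^v_n)^{-1/n}\to\rho_G$. Thus the scaling factor of $H^v$
in Theorem~\ref{thm:orbit} is $\rho_G$, and Theorem~\ref{thm:spec} applies to $H^v$ and $H^\infty$ with
the same $\rho$.
\end{proof}

\begin{exmp}
For the Vicsek set with $r=(1,1,1,1,s)$, it is shown in \cite[Remark 5.8]{HY} that
$\rho(v)=s+4/(1+v)$ and $\alpha(v)=(sv+2)/(s+2)$. So $\rho_G=s$ never exceeds $r_{\max}$. With the
uniform measure, however, $\kappa=\max(1,s)/5$, and the semigroups converge for every $s>1/5$.
\end{exmp}

\subsection{A diffusion with no ultraviolet limit}

Let $V=\{0,1,2,3\}$, and read $i+1$ cyclically for $i\in\{1,2,3\}$. We use ten cells, labelled $o$ and
$a_i,b_i,c_i$ for $i=1,2,3$, and make only the identifications
\[
\psi_o(0)=0,\quad\psi_o(i)=\psi_{a_i}(0)=\psi_{b_i}(0),\quad
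\psi_{a_i}(i)=\psi_{b_i}(i+1)=\psi_{c_i}(0),\quad\psi_{c_i}(i)=i.
\]
Thus a path from $0$ to $i$ crosses $o$, then one of the parallel cells $a_i,b_i$, and then $c_i$.
Iterate this substitution, starting from the star with edges $\{0,i\}$, and give the edges at stage $n$
length $3^{-n}$. The vertex sets are isometrically nested in the path metric. The completion $F$ of
their union is compact and connected, and the ten maps are similarities of ratio $1/3$. The points of
$V$ have the unique addresses $ooo\cdots$ and $c_ic_ic_i\cdots$, so $F$ is p.c.f.\ with boundary $V$.

Take all resistance weights equal to $1$. For $x\in[0,\infty)^3$, let $\mathsf S_x$ be the star whose
edge $\{0,i\}$ has resistance $x_i$. The series and parallel laws give
\[
\Lambda\mathsf S_x=\mathsf S_{\Phi(x)},\qquad\Phi_i(x)=2x_i+\frac{x_ix_{i+1}}{x_i+x_{i+1}},
\]
with $0/0=0$. We show that backward orbits of $\Phi$ keep moving near the boundary of the simplex of
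directions, much as in the cyclic competition model of May and Leonard \cite{ML}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For positive $x$ write $\Phi_i(x)=(2+\phi_i(x))x_i$, where $\phi_i(x)=x_{i+1}/(x_i+x_{i+1})$. Brouwer's
theorem, applied to $y\mapsto(x_i/(2+\phi_i(y)))_i$ on $\prod_i[x_i/3,x_i/2]$, shows that $\Phi$ maps
$(0,\infty)^3$ onto itself. Take any non-constant positive $x(0)$, choose positive $x(n)$ with
$\Phi(x(n+1))=x(n)$, and let $E_n=\mathsf S_{x(n)}$. Note that $2^nx_i(n)$ decreases and $3^nx_i(n)$
increases.

First we show that the spread $s(x)=\max_ix_i/\min_ix_i$ tends to infinity along the orbit. We have
$\frac52\min x\le\Phi_i(x)\le\frac52\max x$, and equality requires both $x_i$ and $x_{i+1}$ to take the
extreme value concerned. In a non-constant triple one of the two extremes is taken only once, so
$s(\Phi(x))<s(x)$. Thus $s(x(n))$ increases. If its limit were finite, a limit point $y$ of
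$x(n)/\max x(n)$ would satisfy $s(\Phi(y))=s(y)>1$, which is impossible.

Next we show that no coordinate is the largest for all large $n$. By cyclic symmetry suppose that $x_1$
is. Then $\phi_1\le1/2\le\phi_3$ along the orbit. Since $\min(x_2,x_3)/x_1\to0$, eventually
$\phi_3-\phi_1\ge1/3$. So $x_3/x_1$ decays exponentially, $1-\phi_3$ is summable, and $3^nx_3(n)$ is
bounded. Hence $x_3/x_2$ is bounded and $\phi_2$ stays away from $1$. As $\phi_3\to1$, the ratio
$x_3/x_2$ then decays exponentially. So $\phi_2$ is summable and $2^nx_2(n)$ has a positive limit. Since
$2^nx_1(n)$ is bounded, $\phi_1$ stays away from $0$, and therefore $2^nx_1(n)\to0$. This contradicts
$x_1\ge x_2$.

Let $\Gamma$ be the set of limiting directions of $x(n)$. It is closed, $\Phi$ maps it onto itself, and
each of its elements has a zero coordinate. The index of the largest coordinate changes infinitely
often, and at such times two coordinates are comparable to the largest. After a cyclic relabelling,
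$\Gamma$ therefore contains the direction of $(z,1,0)$ for some $z\in(0,\infty)$. Now $\Phi$ preserves
the set of zero coordinates, and
\[
\Phi(z,1,0)=2(h(z),1,0),\qquad h(z)=z+\frac{z}{2+2z}.
\]
The map $h$ is an increasing bijection of $(0,\infty)$, with $h^k(z)\sim k/2$ and $h^{-k}(z)\to0$ as
$k\to\infty$. So $\Gamma$ contains the distinct directions $(h^k(z),1,0)$ for all integers $k$, and
also their limits $(1,0,0)$ and $(0,1,0)$.

The last two directions give orbits $H^1,H^2\in\Omega$ with $H^i_n=2^nH^i_0$. Since limit orbits
satisfy \eqref{scaling}, $\rho=2$. The other directions give infinitely many elements of
$\Omega\setminus\Omega_*$. Convergence along an arithmetic progression would make $\Omega$ finite, so
(1) holds. The limit orbit $H$ which starts in the direction $(h^k(z),1,0)$ has
$2^kD(H_k)/D(H_0)=(1+z)/(1+h^k(z))\le C/k$. This gives (2).

For (3) we magnify about the boundary point $1$, the fixed point of $\psi_{c_1}$. By
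Theorem~\ref{thm:process}, both $X^{H^1}$ and $X^{H^2}$, started from the image of $1$, are limits. Let
$Y$ be the union of the nine sets $F_j$ with $j\ne c_1$. It is connected and meets $F_{c_1}$ only at
$y_0=\psi_{c_1}(0)$.

For $H^1$, the indicator of $\{1\}$ on $F^n$ has finite energy, and its extension vanishes outside
$\psi_{c_1}^n(F)$ by Remark~\ref{rem:space}. So no other point is identified with $1$. The set
$F\setminus\{1\}=\bigcup_{n\ge0}\psi_{c_1}^n(Y)$ is connected, and hence the image of $1$ is not a cut
point of $F_{H^1}$.

For $H^2$, the point $1$ is identified with $y_0$. The series law gives
$R^{H^2}(x,y)=R^{H^2}(x,y_0)+R^{H^2}(y_0,y)$ for $x\in F_{c_1}$ and $y\in Y$. So the images of
$F_{c_1}$ and $Y$ are closed sets which cover $F_{H^2}$ and meet only in the image of $1$. Each has a
further point, namely the image of $\psi_{c_1}(2)$ and of $2$ respectively. Thus the image of $1$ is a
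cut point of $F_{H^2}$, which proves (3).
\end{proof}

\begin{rem}
We close with some comments on the scope of the results.
\begin{enumerate}
\item The threshold $\kappa$ is already an obstruction for a non-degenerate fixed point
$E_n=\rho^nE_0$. Suppose that $\rho<\theta_ir_i$, and choose $v\in\Wbb_\ell$ with
$F_v\cap V=\emptyset$. On $F^{n+\ell}$, the indicator of $\psi_i^n\psi_v(z)$, with $z$ as in
Section~5.3, has energy of order $(\rho/r_i)^n$ and variance of order $\theta_i^n$. So the spectral
gaps of the approximating walks tend to zero.
\item For $\kappa<\rho\le r_{\max}$ we have proved convergence of the semigroups only. We make no claim
there about convergence in path space or about the spectral dimension.
\item The proof gives $A=5q(q-1)+2$ in \eqref{scaling}, while Theorem~\ref{thm:counter} shows that
$A\ge1$ is needed for $q=4$. We have not determined the best values of $A$ and $p$.
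\end{enumerate}
\end{rem}

\end{document}
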